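\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\BMO}{\mathbb{H}^{\mathrm{BMO}}}

\title{A Short Existence Proof for Singular Backward SDEs\\ with State Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lise and Touzi on backward SDEs which explode when an It\^o process reaches zero: existence of a minimal solution, two-sided bounds on its explosion, and weighted BMO estimates. One explicit submartingale, built from a subsolution and a supersolution, provides both the comparison principle and the passage to the limit. No change of measure, BMO theory or weak compactness is needed. The proof also sharpens the explosion constants and shows that, near the constraint, the BMO estimate holds without any extra hypothesis. The original statement leaves out some conditions which its proof uses. We make them explicit and show by examples that the statement is false without them.
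\end{abstract}

\section{Introduction}

Keeping a non-degenerate diffusion inside a domain requires an unbounded drift, and the value function of the corresponding control problem is infinite on the boundary. Lasry and Lions \cite{LL} described this phenomenon through the solutions of
\[
-\tfrac12\Delta u+\tfrac1p|\nabla u|^p+\lambda u=h,\qquad 1<p\le 2,
\]
which blow up at the boundary. Lise and Touzi \cite{LT} recently introduced a path-dependent version. The distance to the boundary becomes an It\^o process $\delta$, with first zero $\T$, and the equation becomes the backward stochastic differential equation (BSDE)
\begin{equation}\label{bsde}
dY_t=-f_t(Y_t,Z_t)\,dt+Z_t\cdot dW_t,\quad t<\T,\qquad
\lim_{t\uparrow \T}Y_t=+\infty\ \text{ on }\{\T<\infty\}.
\end{equation}
Here $f$ behaves like $-|z|^p$. The singular BSDEs of Popier \cite{P06,P07} are of a different kind, being governed by a superlinear term in $y$.

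The main theorem of \cite{LT}, Theorem 3.6 there, constructs a minimal solution of \eqref{bsde} and estimates both of its components. Its proof starts from the random horizon theory of Briand and Confortola \cite{BC}. Comparison is obtained from BMO estimates, Tanaka's formula and Girsanov's theorem. The terminal value is then sent to infinity by the monotone stability method of Kobylanski \cite{K}: one extracts a weak limit of the integrands, upgrades it to a strong limit, proves that $Y$ is continuous, and passes to the limit in the equation. We know of no other proof.

We replace these steps by one observation. If $Y$ is a subsolution bounded from above and $Y'$ is a supersolution bounded from below, then
\begin{equation}\label{Sintro}
e^{-t}\,\big((Y_t-Y'_t)^+\big)^q\,\exp\big(e^{c(M-Y'_t)}\big)
\end{equation}
is a bounded submartingale for suitable constants $M$, $c$, $q$. These constants depend neither on the horizon nor on how large $Y'$ becomes, so infinite horizons and infinite terminal values are handled by dominated convergence. The same inequality shows that the limit of our approximations coincides locally with the solution of an ordinary bounded BSDE. We therefore never study the convergence of the integrands. Besides It\^o calculus, we only use the classical existence theorem for bounded data on a bounded horizon, which also underlies \cite{BC} and \cite{LT}.

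Several ingredients are borrowed. The barriers and their shifts are those of \cite{LL}, adapted to It\^o processes in \cite{LT}; we only merge four cases into one computation. Combining a large power of $(Y-Y')^+$ with an exponential transformation goes back to the uniqueness proof in \cite{K} and to Barles and Murat \cite{BM}. For bounded solutions on a bounded horizon, $L^q$ stability estimates are known from the reverse H\"older inequality for BMO martingales, see \cite{Kaz,AIR,BE}. Localization between a priori bounds is due to Briand and Hu \cite{BH}, and Bahlali \cite{Ba} obtains solutions between two barriers from doubly reflected equations. As in \cite{LT}, the estimate on $Z$ follows Popier \cite{P07} in applying It\^o's formula to a weighted square of $Y$.

Read literally, \cite[Theorem 3.6]{LT} is not correct. Minimality holds only among solutions bounded from below, the additive constant depends on more parameters than are listed, and the BMO estimate needs two side conditions, both automatic in the main range of parameters. We prove the theorem with these amendments, and we justify each of them by a counterexample. The uniqueness and verification theorems of \cite{LT} are not discussed.

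Section \ref{sec:frame} recalls the setting and Section \ref{sec:main} states the results. The whole proof is in Section \ref{sec:proof}. Section \ref{sec:ex} contains the counterexamples and is not used elsewhere.

\section{General framework}\label{sec:frame}

\subsection{Notations}

Let $W$ be a $d$-dimensional Brownian motion with completed filtration $(\mathcal F_t)_{t\ge0}$, and write $\E_\kappa=\E[\,\cdot\,|\mathcal F_\kappa]$. If $dY_t=a_t\,dt+Z_t\cdot dW_t$, we call $a$ the \emph{drift} of $Y$ and $Z$ its \emph{integrand}. Inequalities involving drifts are meant $d\P\otimes dt$-a.e. For a stopping time $\theta$, a progressive process $\psi$ belongs to $\BMO_\theta$ if $\E_\kappa\int_\kappa^\theta|\psi_t|^2dt$ is bounded by a constant, uniformly over stopping times $\kappa\le\theta$.

Fix $p\in(1,2]$ and set $r=\frac{2-p}{p-1}$, so that $p(r+1)=r+2$. For $p<2$, let $\Phi_p(x)=x^{-r}$ and $\rho=r$. For $p=2$, let $\rho=1$ and let $\Phi_2$ be a fixed smooth non-increasing function, equal to $-\log x$ on $(0,\frac12)$ and to $0$ on $[1,\infty)$. In both cases $\Phi_p\ge0$ and
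\begin{equation}\label{Phi}
\Phi_p'(x)=-\rho\,x^{-(r+1)},\qquad \Phi_p''(x)=\rho(r+1)\,x^{-(r+2)},\qquad 0<x<\tfrac12 .
\end{equation}

\subsection{The path-dependent setting}

Consider an It\^o process and its hitting times
\[
\delta_t=\delta_0+\int_0^t\Xi_s\,ds+\int_0^tU_s\cdot dW_s,\qquad
\T_\eta=\inf\{t\ge0:\delta_t\le\eta\},\qquad \T=\T_0,
\]
where $\delta_0>0$. We localize with the bounded stopping times $\tau_n=n\wedge\T_{1/n}$, which increase to $\T$. On $\{\T<\infty\}$ we have $\tau_n=\T_{1/n}$ for all large $n$. The following assumptions are those of \cite{LT}, except that we need the first one only before $\T$.

\begin{assumption}\label{A1}
There are constants $\bar\eta,L_\Xi>0$, $0<m\le r+1$ and $0<\sigma_0\le\sigma_1$ such that, on $[0,\T)$,
\[
|\Xi_t|\le L_\Xi(1+\delta_t^m),\qquad |U_t|\le\sigma_1,\qquad |U_t|\ge\sigma_0\ \text{ whenever }\delta_t\le\bar\eta .
\]
\end{assumption}

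\begin{assumption}\label{A2}
The generator $f$ is progressively measurable and continuous in $(y,z)$. There are constants $C_f,\vartheta>0$, $k_0\ge k_1>0$ and $\lambda_1\ge\lambda_0>0$ such that, for all $y,y',z,z'$,
\begin{gather}
|f_t(y,z)-f_t(y,z')|\le C_f(1+|z|+|z'|)\,|z-z'|,\label{lip}\\
(y-y')\big(f_t(y,z)-f_t(y',z)\big)\le-\lambda_0|y-y'|^2,\label{mon}\\
-k_0|z|^p-\lambda_1|y|-\vartheta\ \le\ f_t(y,z)\ \le\ -k_1|z|^p+\lambda_1|y|+\vartheta.\label{growth}
\end{gather}
\end{assumption}

The only result on BSDEs that we quote is the following.

\begin{theorem}[{\cite[Theorem 2.3]{K}}]\label{Kob}
Let $\tau$ be a bounded stopping time and $\xi$ a bounded $\mathcal F_\tau$-measurable random variable. Let $f$ be progressively measurable and continuous in $(y,z)$, with $|f_t(y,z)|\le C(1+|y|+|z|^2)$. Then the equation $dY_t=-f_t(Y_t,Z_t)\,dt+Z_t\cdot dW_t$ on $[0,\tau]$, $Y_\tau=\xi$, has a solution such that $Y$ is continuous and bounded and $\E\int_0^\tau|Z_t|^2dt<\infty$.
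\end{theorem}

\section{Main results}\label{sec:main}

Assumptions \ref{A1} and \ref{A2} are in force from now on.

\subsection{Singular solutions and comparison}

An It\^o process $Y$ with drift $a$ and integrand $Z$ is a \emph{subsolution} on a stochastic interval if $a+f(Y,Z)\ge0$ there. It is a \emph{supersolution} if $a+f(Y,Z)\le0$.

\begin{definition}\label{def}
A pair $(Y,Z)$ satisfying $dY_t=-f_t(Y_t,Z_t)\,dt+Z_t\cdot dW_t$ on $[0,\T)$ is a \emph{singular solution} if:
\begin{enumerate}
\item for all $\eta,t>0$, $Y$ is bounded on $[0,\T_\eta]$ and $\E\int_0^{t\wedge\T_\eta}|Z_s|^2ds<\infty$;
\item $Y_{\T_\eta}\to+\infty$ as $\eta\downarrow0$, a.s.\ on $\{\T<\infty\}$;
\item $Y$ is bounded from below by a constant.
\end{enumerate}
It is \emph{minimal} if $Y\le Y'$ for every singular solution $(Y',Z')$.
\end{definition}

Conditions 1 and 2 reproduce \cite[Definition 3.1]{LT}. Condition 3 is used in the proof of the comparison principle of \cite{LT} and is presented there as automatic (Remark 3.4). Example \ref{ex1} shows that it has to be assumed.

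\begin{lemma}[Comparison and stability]\label{key}
For every $M>0$ there are $q\ge3$ and $K_M$, depending only on $M$ and the constants of Assumption \ref{A2}, with the following property. Let $\kappa\le\tau$ be bounded stopping times. On $[\kappa,\tau]$, let $Y\le M$ be a subsolution and $Y'\ge-M$ a supersolution. Then
\begin{equation}\label{keyineq}
\big((Y_\kappa-Y'_\kappa)^+\big)^q\le K_M\,\E_\kappa\Big[e^{-(\tau-\kappa)}\big((Y_\tau-Y'_\tau)^+\big)^q\Big].
\end{equation}
In particular, $Y_\tau\le Y'_\tau$ implies $Y\le Y'$ on $[\kappa,\tau]$.
\end{lemma}

\subsection{Existence of the minimal solution}

The explosion is governed by the constants
\begin{equation}\label{Cstar}
C_i^*=\frac1\rho\Big(\frac{(r+1)\,\sigma_i^{2-p}}{2k_i}\Big)^{\frac1{p-1}},\qquad i\in\{0,1\}.
\end{equation}

\begin{theorem}[Existence and estimates]\label{main}
{\rm(i)} There is a minimal singular solution $(Y,Z)$. For every $\varepsilon>0$,
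\begin{equation}\label{bounds}
(C_0^*-\varepsilon)\,\Phi_p(\delta_t)-\frac{c_\varepsilon}{\lambda_1}\ \le\ Y_t\ \le\ (C_1^*+\varepsilon)\,\Phi_p(\delta_t)+\frac{c_\varepsilon}{\lambda_0},\qquad t<\T,
\end{equation}
where $c_\varepsilon$ depends only on $\varepsilon$, $p$ and the constants of Assumptions \ref{A1} and \ref{A2}.

\smallskip\noindent
{\rm(ii)} Let $R>0$, $\gamma\le1$ and a stopping time $\theta\le\T$ satisfy
\begin{equation}\label{H}
\Phi_p(\delta)\,\delta^{r+\gamma-1}\one_{\{\delta\le R\}}\in\BMO_\theta .
\end{equation}
Suppose also that
\begin{itemize}
\item[\rm(a)] $\Phi_p(\delta)\,\delta^{r+\gamma}\one_{\{\delta\le R\}}$ is bounded on $[0,\theta)$;
\item[\rm(b)] $\one_{\{\delta\le R'\}}\in\BMO_\theta$ for some $R'>R$.
\end{itemize}
Then $Z\,\delta^{r+\gamma}\one_{\{\delta\le R\}}\in\BMO_\theta$.

\smallskip\noindent
{\rm(iii)} If $\gamma>0$ and $R<\bar\eta$, then \eqref{H}, {\rm(a)} and {\rm(b)} hold for every $\theta\le\T$.
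\end{theorem}

\begin{rmk}
The constants $C_i$ of \cite{LT} equal $C_i^*$ when $p=2$. When $p<2$, they are given by \eqref{Cstar} with $\sigma_i^2\sigma_{1-i}^{-p}$ in place of $\sigma_i^{2-p}$. Hence $C_0\le C_0^*\le C_1^*\le C_1$, and \eqref{bounds} implies the bounds of \cite{LT}. Part (iii) is not in \cite{LT}, where \eqref{H} is verified for $\gamma>\frac12$ and Markov diffusions in bounded domains, by means of Green functions.
\end{rmk}

\begin{rmk}
Conditions (a) and (b) are not printed in \cite[Theorem 3.6]{LT}. They correspond to two steps of the proof given there: the boundary terms in It\^o's formula are bounded by a constant, and the cutoff at $R$ is discarded.

Condition (a) always holds if $\gamma>0$, or if $\gamma=0$ and $p<2$. Condition (b) always holds if $R<\bar\eta$. Moreover, if $\Phi_p(R)>0$, then \eqref{H} gives $\one_{\{\delta\le R\}}\in\BMO_\theta$. In that case (b) holds for every smaller radius, and for $R$ itself when $\delta\le R$ on $[0,\theta)$. Examples \ref{ex3} and \ref{ex4} show that neither condition can be dropped.
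\end{rmk}

\section{Estimates and existence}\label{sec:proof}

\subsection{A submartingale and the comparison principle}

The idea behind \eqref{Sintro} is that the convex weight produces a large multiple of $|Z'|^2$, which pays for the unbounded Lipschitz constant in \eqref{lip}. The large power $q$ absorbs the remaining errors.

\begin{proof}[Proof of Lemma \ref{key}]
Choose
\[
A=1+(3+2M)C_f+k_0+\lambda_1M+\vartheta,\qquad c=5A,\qquad
q=2Ac^2e^{4cM}+\frac{1+c^2e^{2cM}}{\lambda_0},
\]
and set
\[
D=Y-Y',\qquad g=e^{c(M-Y')},\qquad S_t=e^{-t}(D_t^+)^q\,e^{g_t}.
\]
We have $D^+\le2M$ and $1\le e^g\le K_M:=\exp(e^{2cM})$. It is therefore enough to show that $S$ has nonnegative drift, since $S$ is then a bounded submartingale and \eqref{keyineq} follows by optional stopping.

As $q\ge3$, $S$ is a $C^2$ function of $(t,Y,Y')$, and its drift vanishes on $\{D\le0\}$. We now work on $\{D>0\}$, where $|Y'|\le M$ and $1\le g\le e^{2cM}$. Let $a,a'$ be the drifts and $Z,Z'$ the integrands of $Y,Y'$, and put
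\[
u=\frac{Z-Z'}{D},\qquad N=(1+|Z'|^2)^{1/2}.
\]
Since $1+|Z|+|Z'|\le3N+2M|u|$, Assumption \ref{A2} gives
\[
\frac{a-a'}{D}\ge\frac{f(Y',Z')-f(Y,Z)}{D}\ge\lambda_0-C_f(3N+2M|u|)\,|u|,
\qquad a'\le-f(Y',Z')\le AN^2 .
\]
Hence the drifts of $\log D$ and of $g$ satisfy, respectively,
\begin{align*}
\frac{a-a'}{D}-\tfrac12|u|^2&\ \ge\ \lambda_0-AN|u|-A|u|^2,\\
-cg\,a'+\tfrac12c^2g|Z'|^2&\ \ge\ -AcgN^2+\tfrac12c^2g\,(N^2-1).
\end{align*}
The integrand of $\log S=q\log D+g-t$ is $v=qu-cgZ'$. So the drift of $S$, divided by $S$, is at least
\begin{equation}\label{drift}
q\lambda_0-1-\tfrac12c^2g+\big(\tfrac12c^2g-Acg\big)N^2+\tfrac12|v|^2-ANq|u|-Aq|u|^2 .
\end{equation}
From $q|u|\le|v|+cgN$ and $q\ge2Ac^2g^2\ge8A$ we get
\[
ANq|u|\le\tfrac14|v|^2+(A^2+Acg)N^2,\qquad
Aq|u|^2\le\frac{2A}{q}\big(|v|^2+c^2g^2N^2\big)\le\tfrac14|v|^2+N^2 .
\]
Thus \eqref{drift} is at least
\[
\big(q\lambda_0-1-\tfrac12c^2g\big)+\big(\tfrac12c^2g-2Acg-A^2-1\big)N^2 .
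\]
The first bracket is nonnegative by the choice of $q$. The second equals $\frac52A^2g-A^2-1\ge0$.
\end{proof}

\subsection{The barriers of Lasry and Lions}

\begin{proposition}\label{barrier}
Let $C>0$ and $s\ge0$. There is $b\ge0$, depending only on $C$, $p$ and the constants of Assumptions \ref{A1} and \ref{A2}, such that on $[0,\T)$:
\begin{itemize}
\item $C\Phi_p(\delta+s)-b$ is a subsolution if $C<C_0^*$;
\item $C\Phi_p(\delta+s)+b$ is a supersolution if $C>C_1^*$.
\end{itemize}
\end{proposition}

\begin{proof}
Put $x=\delta+s$. The process $y=C\Phi_p(x)\ge0$ has integrand $z=C\Phi_p'(x)U$ and drift $a=C\Phi_p'(x)\Xi+\frac12C\Phi_p''(x)|U|^2$. Let $G_i=a-k_i|z|^p$. By \eqref{mon} and \eqref{growth},
\begin{align*}
a+f(y-b,z)&\ge a+f(y,z)+\lambda_0b\ge G_0-\lambda_1y-\vartheta+\lambda_0b,\\
a+f(y+b,z)&\le a+f(0,z)-\lambda_0b\le G_1+\vartheta-\lambda_0b .
\end{align*}
It thus suffices to bound $G_0-\lambda_1y$ from below when $C<C_0^*$, and $G_1$ from above when $C>C_1^*$.

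Since $\delta\le x$, we have $|\Xi|\le2L_\Xi(1+x^{r+1})$, and $\sigma_0\le|U|\le\sigma_1$ when $x\le\bar\eta$. For $x<\bar\eta\wedge\frac12$, \eqref{Phi} and $p(r+1)=r+2$ give
\[
x^{r+2}G_i=\rho C|U|^p\Big[\frac{r+1}2|U|^{2-p}-k_i(\rho C)^{p-1}\Big]-\rho C\,x\,\Xi .
\]
By \eqref{Cstar}, the bracket is at least a positive constant if $i=0$ and $C<C_0^*$. It is at most a negative constant if $i=1$ and $C>C_1^*$. Both $x\,\Xi$ and $x^{r+2}y$ tend to $0$ uniformly as $x\to0$. So there is $x_0>0$, independent of $s$, such that $G_0-\lambda_1y\ge0$, respectively $G_1\le0$, for $x\le x_0$. For $x\ge x_0$, the functions $\Phi_p$, $(1+x^{r+1})\Phi_p'$ and $\Phi_p''$ are bounded, hence so are $y$ and $G_i$.
\end{proof}

\subsection{Existence and estimates}

\begin{proof}[Proof of Theorem \ref{main}{\rm-(i)}]
\underline{\textit{Step 1:}} Every singular solution $Y'$ lies above the lower barriers. Indeed, let $0<C<C_0^*$ and $w^s=C\Phi_p(\delta+s)-b$. For $s>0$, the subsolution $w^s$ is bounded, and $Y'$ is bounded from below. Lemma \ref{key} on $[t\wedge\tau_n,\tau_n]$ gives, with constants independent of $n$,
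\[
\E\Big[\one_{\{t<\tau_n\}}\big((w^s_t-Y'_t)^+\big)^q\Big]\le K_M\,e^t\,\E\Big[e^{-\tau_n}\big((w^s_{\tau_n}-Y'_{\tau_n})^+\big)^q\Big].
\]
The variable on the right is bounded uniformly in $n$. It tends to $0$ on $\{\T=\infty\}$ because $\tau_n\to\infty$, and on $\{\T<\infty\}$ because $Y'_{\tau_n}\to\infty$. Hence $Y'\ge w^s$ on $[0,\T)$. Letting $s\downarrow0$ gives $Y'\ge w^0$.

\smallskip
\underline{\textit{Step 2:}} Let $\underline w$ be the lower barrier with $C=C_0^*/2$ and $s=0$. Let $\overline w$ be any upper barrier with $s=0$. Then $\underline w\le\overline w$, and both are bounded on each $[0,\T_\eta]$. By Theorem \ref{Kob}, the BSDE on $[0,\tau_n]$ with terminal value $\underline w_{\tau_n}$ has a bounded solution $Y^n$. Lemma \ref{key} gives $\underline w\le Y^n\le\overline w$. In particular $Y^{n+1}_{\tau_n}\ge\underline w_{\tau_n}=Y^n_{\tau_n}$, so by the lemma again,
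\begin{equation}\label{sandwich}
\underline w\le Y^n\le Y^{n+1}\le\overline w\qquad\text{on }[0,\tau_n].
\end{equation}

\smallskip
\underline{\textit{Step 3:}} Fix $j$. By \eqref{sandwich}, $Y^n_{\tau_j}$ increases to a bounded variable $\xi_j$. Theorem \ref{Kob} provides a bounded solution $(\hat Y^j,\hat Z^j)$ on $[0,\tau_j]$ with terminal value $\xi_j$. For $n\ge j$, Lemma \ref{key} gives $Y^n\le\hat Y^j$ and, with constants independent of $n$,
\[
\E\Big[\big(\hat Y^j_{t\wedge\tau_j}-Y^n_{t\wedge\tau_j}\big)^q\Big]\le K_M\,\E\Big[\big(\xi_j-Y^n_{\tau_j}\big)^q\Big]\xrightarrow[n\to\infty]{}0 .
\]
Thus $\hat Y^j$ is a continuous version of $\lim_nY^n$ on $[0,\tau_j]$. It follows that $\hat Y^{j+1}=\hat Y^j$ on $[0,\tau_j]$, and so their integrands agree there too. These pairs therefore define one solution $(Y,Z)$ of the equation on $[0,\T)$, with $\underline w\le Y\le\overline w$.

These two bounds, and the square integrability of each $\hat Z^j$, show that $(Y,Z)$ is a singular solution and that $Y_t\to\infty$ as $t\uparrow\T$ on $\{\T<\infty\}$. The upper bound in \eqref{bounds} holds because $\overline w$ was arbitrary, and the lower bound follows from Step 1. Finally, any singular solution satisfies $Y'_{\tau_n}\ge\underline w_{\tau_n}=Y^n_{\tau_n}$ by Step 1. Hence $Y'\ge Y^n$ on $[0,\tau_n]$ for all $n$, and $Y'\ge Y$.
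\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm-(ii)}]
Below, $K$ is a constant which may vary but does not depend on $\kappa$ or $n$. Take $\chi\in C^2(0,\infty)$ equal to $x^{r+\gamma}$ on $(0,R]$ and to $0$ on $[R',\infty)$. We evaluate $\chi$, its derivatives and $\Phi_p$ at $\delta$. Add a constant to $Y$ to obtain $\bar Y\ge0$. By \eqref{bounds} and \eqref{growth}, both $\bar Y$ and $f(Y,Z)$ are at most $K(1+\Phi_p)$. The drift of $\chi^2\bar Y^2$ is
\[
\chi^2|Z|^2+4\chi\chi'\,\bar Y\,U\cdot Z-2\chi^2\bar Yf(Y,Z)+\bar Y^2\big(2\chi\chi'\,\Xi+(\chi'^2+\chi\chi'')|U|^2\big).
\]
Since $\Xi$ and $U$ are bounded on $\{\delta\le R'\}$, Young's inequality bounds it from below by
\[
\tfrac12\chi^2|Z|^2-K(1+\Phi_p)^2\big(\chi^2+\chi'^2+|\chi\chi''|\big)
\ \ge\ \tfrac12\chi^2|Z|^2-K\Big(\Phi_p^2\,\delta^{2(r+\gamma-1)}\one_{\{\delta\le R\}}+\one_{\{\delta\le R'\}}\Big).
\]
Let $\kappa\le\theta$, integrate over $[\kappa\wedge\tau_n,\theta\wedge\tau_n]$ and apply $\E_\kappa$. The stochastic integral is a martingale up to $\tau_n$. The boundary terms are bounded by (a), and the error term is controlled by \eqref{H} and (b). Therefore $\E_\kappa\int_{\kappa\wedge\tau_n}^{\theta\wedge\tau_n}\chi^2|Z|^2dt\le K$, and we let $n\to\infty$.
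\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm-(iii)}]
Condition (a) holds because $\gamma>0$. Take $0<\beta<1\wedge2\gamma$ and $B=2L_\Xi(1+\bar\eta^m)/\sigma_0^2$, and set
\[
h(x)=x^{\beta-1}e^{-Bx}\big((\bar\eta-x)^+\big)^2,\qquad F(x)=\int_x^\infty h(y)\,dy .
\]
Then $F$ is bounded and $C^2$ on $(0,\infty)$, and $-h'(x)\ge\big(\frac{1-\beta}x+B\big)h(x)$. By Assumption \ref{A1}, the drift of $F(\delta)$ satisfies
\[
-h(\delta)\,\Xi-\tfrac12h'(\delta)|U|^2\ \ge\ \tfrac12\sigma_0^2(1-\beta)\,h(\delta)/\delta .
\]
Localizing as above, we obtain $\delta^{\beta/2-1}\one_{\{\delta\le R'\}}\in\BMO_{\T}$ for every $R'\in(R,\bar\eta)$. On $(0,R']$, both $1$ and $\Phi_p(x)x^{r+\gamma-1}$ are at most a multiple of $x^{\beta/2-1}$. This gives (b) and \eqref{H}.
\end{proof}

\section{Necessity of the amendments}\label{sec:ex}

All the examples below satisfy the assumptions of \cite{LT}. The first one uses a point singularity on the boundary, as in the theory of semilinear equations \cite{GV}.

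\begin{example}[Solutions need not be bounded from below]\label{ex1}
Let $d=p=2$ and $\delta=\frac12(1-|W|^2)$, so that $\T$ is the exit time from the unit disc. Assumption \ref{A1} holds with $\bar\eta=\frac14$. Fix a unit vector $\mathbf e$. The Poisson kernel $V(x)=(1-|x|^2)/|x-\mathbf e|^2$ is harmonic and satisfies $|\nabla\log V|=2/(1-|x|^2)$. Hence $Y=-\log V(W)$ obeys
\[
dY_t=\tfrac12|Z_t|^2dt+Z_t\cdot dW_t,\qquad |Z|=1/\delta,\qquad |Y|\le\log(2/\delta).
\]
Put $\nu=\frac12-\delta^2Y$ before $\T$ and $\nu=\frac12$ afterwards. Since $\delta\le\frac12$, we have $\frac18\le\nu\le\frac78$. So $f_t(y,z)=-\nu_t|z|^2-y$ satisfies Assumption \ref{A2}, and $-f(Y,Z)=\frac12|Z|^2$.

As $W_{\T}\ne\mathbf e$ a.s., $Y_t\to+\infty$ as $t\uparrow\T$. Thus $(Y,Z)$ satisfies \eqref{bsde} and conditions 1 and 2 of Definition \ref{def}. But $V$ is unbounded, so $Y$ is not bounded from below. Without condition 3, no solution could be both minimal and subject to the lower bound in \eqref{bounds}.
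\end{example}

\begin{example}[The additive constant]\label{ex2}
In \cite{LT}, $c_\varepsilon$ is said to depend only on $p,\vartheta,k_0,k_1,\sigma_0,\sigma_1,\varepsilon$. Take $\delta\equiv\delta_0$, $\bar\eta=\delta_0/2$ and $f(y,z)=-|z|^p-y$. Then $Y=0$ is a singular solution, so the lower bound forces $c_\varepsilon\ge(C_0-\varepsilon)\Phi_p(\delta_0)$. For $\varepsilon<C_0$ this is unbounded as $\delta_0\to0$, while the listed parameters stay fixed.
\end{example}

\begin{example}[Condition (b)]\label{ex3}
Let $d=1$ and $R>\bar\eta$, with any $p$ and $\gamma$. Let $I$ be the union of the intervals $I_n=[2n,2n+4^{-n}]$, $n\ge1$, and take $\delta_t=R+1\wedge\mathrm{dist}(t,I)$ and $\theta=\T=\infty$. Then \eqref{H} and (a) hold, since $\{\delta\le R\}=I$ has finite length.

Define $Y=0$ on $[0,2]$. On $[2n,2n+1]$, start from $0$ and let $dY_t=|Z_t|^pdt+Z_t\,dW_t$, where $Z=2^n$ on $I_n$ until $|Y|$ first reaches $1$, and $Z=0$ otherwise. On $[2n+1,2n+2]$, let $Y$ return linearly to $0$. If $a$ is the drift of $Y$, then $h=Y+|Z|^p-a$ satisfies $|h|\le2$, and $(Y,Z)$ solves the equation with $f_t(y,z)=-|z|^p-y+h_t$. Here all singular solutions are bounded, so $Y$ is the only one, by Lemma \ref{key} with $\tau\to\infty$.

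By scaling, $\int_{I_n}|Z_t|^2dt$ has the law of $1\wedge\zeta_n$, where $\zeta_n$ is the exit time from $(-1,1)$ of a Brownian motion with drift $2^{n(p-2)}\le1$. Its mean is bounded away from $0$. Hence $\E\int_I|Z_t|^2dt=\infty$, and the conclusion of (ii) fails.
\end{example}

\begin{example}[Condition (a)]\label{ex4}
Suppose that $\gamma<0$, or that $\gamma=0$ and $p=2$. Let $d=2$, $\delta=1+W^1$, $\bar\eta=1$, $R=\frac12$ and $0<\alpha<1/(3-2\gamma)$. Set
\[
\theta=1\wedge\inf\big\{t\le1:\delta_t\le\tfrac12(1-t)^\alpha\big\}.
\]
Then (b) holds, and so does \eqref{H}, because $\int_0^1(1-t)^{\alpha(2\gamma-3)}dt<\infty$. Take $f_t(y,z)=-\nu_t|z|^p-y$, where $\nu_t=2$ if $t>1$ and $W^2_1>0$, and $\nu_t=1$ otherwise. Here $C_0^*<C_1^*$. The comparisons with barriers in Steps 1 and 2 can be started at time $1$, separately on the $\mathcal F_1$-events $\{W_1^2>0\}$ and $\{W_1^2\le0\}$. They show that on $\{\T>1\}$, uniformly as $\delta_1\to0$,
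\begin{equation}\label{split}
Y_1/\Phi_p(\delta_1)\to C_0^*\ \text{ if }W_1^2>0,\qquad Y_1/\Phi_p(\delta_1)\to C_1^*\ \text{ if }W_1^2\le0 .
\end{equation}
For small $h>0$, put $t=1-h$ and $x=h^\alpha$, and condition on the $\mathcal F_t$-event
\[
E_h=\big\{\theta>t,\ |\delta_t-x|\le\sqrt h,\ |W^2_t|\le\sqrt h\big\},
\]
which has positive probability. All limits below are in conditional probability, as $h\to0$. Since $\sqrt h=o(x)$, we have $\sup_{[t,1]}|\delta/x-1|\to0$, and $\theta=1$ with probability tending to one.

If the conclusion of (ii) held, we would have $\int_t^1|Z_s|^2ds=O(x^{-2(r+\gamma)})$. The equation, H\"older's inequality and \eqref{bounds} would then give
\[
Y_1-Y_t=O\Big(h^{1-p/2}x^{-p(r+\gamma)}+h\,\Phi_p(x)+x^{-(r+\gamma)}\Big)=o\big(\Phi_p(x)\big).
\]
This contradicts \eqref{split}. Indeed, $Y_t$ is $\mathcal F_t$-measurable, whereas on $E_h$ each sign of $W_1^2$ has $\mathcal F_t$-conditional probability bounded away from $0$.
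\end{example}

\end{document}
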